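\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[a4paper]{geometry}

\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dm}{\,\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{theoremA}{\bf Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

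\begin{document}
\title{Failure of third-order Fourier interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A radial Schwartz function $f$ can be recovered from the values of $f$ and
$\wh f$ at the radii $\sqrt n$ and, in dimensions $8$ and $24$, from their
values and first derivatives at the radii $\sqrt{2n}$. Cohn, Kumar, Miller,
Radchenko and Viazovska asked whether there are analogous formulas with higher
derivatives. We show that the pattern breaks at the next step. In no odd
dimension is there a formula which recovers every radial Schwartz function
from the derivatives of order at most two of $f$ and $\wh f$ at the radii
$\sqrt{3n}$. This holds even if only pointwise convergence is required and
finitely many further data are allowed. The obstruction comes from a neutral
fixed point of a transfer operator.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

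Let $\calS$ be the space of radial Schwartz functions on $\R^d$. We regard
$f\in\calS$ as a function of the radius $r$, and write $f^{(m)}$ for its
derivatives with respect to $r$. The Fourier transform
$\wh f(\xi)=\int_{\R^d}f(x)e^{-2\pi i x\cdot\xi}\dm x$ is an involution of
$\calS$.

Fix an integer $k\geq1$ and finitely many linear functionals
$\ell_1,\dots,\ell_P$ on $\calS$, for example some derivatives of $f$ and
$\wh f$ at the origin. By an \emph{interpolation formula of order $k$} at a
point $x>0$ we mean an identity
\begin{equation}\label{eq:formula}
\begin{split}
f(x)={}&\sum_{n\geq1}\sum_{m=0}^{k-1}a_{n,m}(x)f^{(m)}(\sqrt{kn})
+\sum_{n\geq1}\sum_{m=0}^{k-1}\wt a_{n,m}(x)\wh f^{\,(m)}(\sqrt{kn})\\
&+\sum_{p=1}^{P}e_p(x)\ell_p(f)
\end{split}
\end{equation}
which holds, with both series convergent, for every $f\in\calS$. The problem
we study is whether formulas of every order exist at all points. It arises
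from the following two results, proved in \cite{RV} and
\cite[Thm.~1.7]{CKMRV}.

\begin{theoremA}[Radchenko--Viazovska]\label{thm:RV}
For $d=1$ there is a formula of order $1$ at every point, with the additional
functionals $f(0)$ and $\wh f(0)$.
\end{theoremA}

\begin{theoremA}[Cohn--Kumar--Miller--Radchenko--Viazovska]\label{thm:CKMRV}
For $d=8$ and $d=24$ there is a formula of order $2$ at every point, with no
additional functionals.
\end{theoremA}

\noindent
Formulas of order $1$ are now known in all dimensions \cite{BRS}, and Theorem
\ref{thm:CKMRV} underlies the proof that the $E_8$ and Leech lattices are
universally optimal. The question of formulas with higher derivatives is raised
in \cite[Open Problem 7.1]{CKMRV}. Both theorems rest on modular forms for the
group generated by $\tau\mapsto\tau+2/k$ and $\tau\mapsto-1/\tau$, and this
group is not discrete when $k\geq3$.

Talebizadeh Sardari \cite{Sar} found formulas with higher derivatives in the
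plane, but at different nodes and for a restricted class of superpositions of
Gaussians. Ramos and Sousa \cite{RS} treated small perturbations of the nodes
in Theorems \ref{thm:RV} and \ref{thm:CKMRV}, and Kulikov, Nazarov and Sodin
\cite{KNS} obtained formulas for general nodes which are uniformly denser than
$\sqrt n$. In the negative direction, Bondarenko and Seip \cite{BS} recently
showed that Theorem \ref{thm:RV} fails for certain functions of low regularity.
For smooth functions on the line, Kulikov \cite{Kul} proved that the nodes of a
formula with polynomially bounded coefficients must be essentially as dense as
those of Theorem \ref{thm:RV}. This gives no obstruction to
\eqref{eq:formula}, since for every $k$ the number of nodes in $[0,R]$, counted
with multiplicity, is $R^2+O(1)$. As far as we know, the literature does not
decide any case with $k\geq3$ on the Schwartz space.

\subsection{Main results}\label{subsec:results}

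We answer the question in the negative, already for $k=3$.

\begin{theorem}\label{thm:main}
Let $d$ be odd and let $\ell_1,\dots,\ell_P$ be any linear functionals on
$\calS$. Then the set of points at which there is an interpolation formula of
order $3$ is meagre in $(0,\infty)$. In particular, it contains no interval.
\end{theorem}

\noindent
Nothing is assumed here about the growth of the coefficients or their
dependence on $x$. The case $d=1$ shows that the Radchenko--Viazovska formula
has no third-order analogue.

From now on we set $r_n=\sqrt{3n}$, and the index $m$ always ranges over
$\{0,1,2\}$. We measure the data by the seminorms
$$
\norm{f}_N=\sup_{n\geq1,\,m}n^N\bigl(|f^{(m)}(r_n)|+|\wh f^{\,(m)}(r_n)|\bigr)
+\sum_{p=1}^P|\ell_p(f)|.
$$
Theorem \ref{thm:main} will be deduced from the following instability result.

\begin{theorem}\label{thm:unstable}
Let $d$ be odd, let $J\subseteq(0,\infty)$ be a compact interval of positive
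length, and let $N\geq1$. Then there is no constant $C$ such that
\begin{equation}\label{eq:stable}
\sup_J|f|\leq C\norm{f}_N
\quad\text{for all $f\in\calS$ with $\wh f=-f$.}
\end{equation}
\end{theorem}

In the setting of Theorem \ref{thm:CKMRV}, taking the data of $f$ from a
suitable node onwards is an isomorphism onto a space of rapidly decreasing
sequences \cite[Thm.~1.9]{CKMRV}. At order $3$ this fails even modulo
finite-dimensional spaces.

\begin{corollary}\label{cor:fredholm}
Let $d$ be odd. The map
$f\mapsto\bigl(f^{(m)}(r_n),\wh f^{\,(m)}(r_n)\bigr)_{n\geq1,\,m}$ from $\calS$
to the space of rapidly decreasing $\C^6$-valued sequences has
infinite-dimensional kernel or non-closed range.
\end{corollary}

\begin{proof}
Otherwise we could adjoin finitely many continuous functionals $\ell_p$ to get
an injective map with closed range. By the open mapping theorem its inverse
would be continuous, which gives \eqref{eq:stable} for some $N$.
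\end{proof}

Our results concern reconstruction, and they do not decide whether the kernel
in Corollary \ref{cor:fredholm} is trivial. They also leave open the existence
of formulas when $k=3$ and $d$ is even, and when $k\geq4$.

\subsection{Complementary arcs and neutral fixed points}\label{subsec:idea}

Our approach comes from Miheisi's completeness theorem for the powers of two
inner functions \cite{Mih}, which extends work of Hedenmalm and
Montes-Rodr\'iguez \cite{HMR}. A link between \cite{HMR} and Theorem
\ref{thm:RV} was found in \cite{BHMRV}. The idea that we take from \cite{Mih}
is that no discrete group is needed. It is enough to have two complementary
arcs such that each of two families of linear relations can be solved on one of
the arcs. Solving them alternately gives a transfer operator. In the critical
case a common endpoint of the arcs is a neutral fixed point. One then isolates
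the neutral branch and sums the remaining terms along its orbit, and in
\cite{Mih} this sum is too large to be integrable.

Here the arcs are $[-1,1]$ and its complement in $\R\cup\{\infty\}$, and a
point $a$ stands for the chirp $e^{i\pi ar^2}$. The Fourier transform acts by
$a\mapsto-1/a$. To third order at the nodes, every chirp agrees with a
combination of three chirps whose parameters lie in
$[-1,1]\cap(a+\frac23\Z)$. The neutral orbit is $1\to-1\to1$. What is new is a
second route from the neutral point to itself,
$$
1\;\longrightarrow\;\tfrac13\;\longrightarrow\;-3\;\longrightarrow\;1,
$$
which allows the summation to be repeated any number of times. Each repetition
gains a fixed power of the scale, so the total gain exceeds every power. The
positivity used in \cite{Mih} is not available to us, and this route could
cancel against its mirror image. An exact computation shows that it does not
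when $d$ is odd.

We also use the generating functions of \cite{RV}, and a dimension count in the
spirit of \cite{Kul}.

\subsection{Structure of the paper}

Section \ref{sec:prelim} contains the facts we need about chirps, and defines a
family of rapidly oscillating functionals $\lambda_b$ supported in $J$. In
Section \ref{sec:generating} we show that an expansion of such a functional
which omits the first few nodes is essentially carried by distant nodes. In
Section \ref{sec:transfer} we construct Fourier eigenfunctions which are
detected by the $\lambda_b$, but whose data at distant nodes are negligible.
These two facts are played against each other in Section \ref{sec:proof}.

\subsection{Basic notation and conventions}

\begin{enumerate}[label=\arabic*., leftmargin=*, itemsep=5pt]
\item
We fix an odd dimension $d=2\nu+1$ and an interval $J$ as in Theorem
\ref{thm:unstable}. We write $\calS_-=\{f\in\calS:\wh f=-f\}$ and
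$\C_+=\{\tau:\Im\tau>0\}$. Powers of $\tau/i$, for $\tau\in\C_+$, are
principal values.
\item
We set $g_\tau(r)=e^{i\pi\tau r^2}$ and
$\partial=\frac{1}{2\pi ir}\frac{\mathrm d}{\mathrm dr}$. For $\tau\in\C_+$ we
then have $\partial g_\tau=\tau g_\tau$ and
$\wh g_\tau=(\tau/i)^{-d/2}g_{-1/\tau}$.
\item
The letter $L$ denotes a sufficiently large integer, and
$$
B=3^{L/2},\qquad R=3^LB=B^3.
$$
\item
Positive constants $C$, $C_K$ and $\delta$ may vary from line to line. They may
depend on fixed data such as $d$, $J$ and $N$, but never on $L$ or on objects
chosen after $L$. A quantity is $O(R^{-\infty})$ if its modulus is at most
$C_KR^{-K}$ for every $K$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Radial functions}

For $H\in\calS$, polar coordinates give
\begin{equation}\label{eq:polar}
\wh H(r)=\int_0^\infty H(t)\sigma(tr)t^{d-1}\dm t,
\qquad
\sigma(s)=2\pi s^{1-d/2}J_{d/2-1}(2\pi s).
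\end{equation}
Bessel functions of half-integer order are elementary, and so
\begin{equation}\label{eq:sigma}
\sigma(s)=e^{2\pi is}Q_+(1/s)+e^{-2\pi is}Q_-(1/s),
\end{equation}
where $Q_\pm(x)$ is a polynomial whose term of lowest degree is $(\mp ix)^\nu$.

\subsection{Chirps}

Let $a,s>0$ and let $H=(H_1,H_2)^T$ be a pair of smooth, compactly supported
radial functions on $\R^d$. We define $W^a_s[H]\in\calS$ by
$$
W_s^a[H](r)=s^{d/2}\bigl(\cos(\pi ar^2)\wh H_1(sr)+\sin(\pi ar^2)\wh H_2(sr)\bigr).
$$
The Fourier transform acts on these functions through the reflections
$$
\rho(\phi)=\begin{pmatrix}\cos\phi&\sin\phi\\ \sin\phi&-\cos\phi\end{pmatrix}.
$$

\begin{lemma}\label{lem:chirp}
The Fourier transform of $W_s^a[H]$ is $W_{s/a}^{1/a}[\rho(\phi)H]$, where
$\phi(t)=\pi(d/4-s^2t^2/a)$.
\end{lemma}

\begin{proof}
The distribution $e^{\pm i\pi a|x|^2}$ has Fourier transform
$a^{-d/2}e^{\pm i\pi(d/4-|\xi|^2/a)}$. For a scalar radial $H$ we have
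$\wh H(sx)=\int_{\R^d}H(t)e^{2\pi ist\cdot x}\dm t$. Hence the transform of
$s^{d/2}e^{\pm i\pi a|x|^2}\wh H(sx)$ is
$$
(s/a)^{d/2}\int_{\R^d}H(t)e^{\pm i\pi(d/4-|\xi-st|^2/a)}\dm t
=(s/a)^{d/2}e^{\mp i\pi|\xi|^2/a}\,\wh{e^{\pm i\phi}H}(s\xi/a).
$$
Taking the sum and the difference of these two identities gives the result.
\end{proof}

\subsection{The functionals $\lambda_b$}

We call $b>0$ \emph{resonant} if $b^2\in d/4+2\Z$, and we let $\calB$ be the
set of resonant numbers in $[B,1.05B]$. Then
\begin{equation}\label{eq:count}
B^2/20\leq\#\calB\leq B^2.
\end{equation}
The points $3^Lb$, $b\in\calB$, lie in $[R,1.05R]$ and are at least $B/2$
apart.

Let $\chi$ be a translate and dilate of the bump function
$\exp(-1/(1-x^2))$, $|x|<1$, supported in a subinterval of $J$ on which
$\cos(3\pi r^2)$ does not vanish. Its one-dimensional Fourier transform
$\wt\chi$ satisfies the standard estimate
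\begin{equation}\label{eq:gevrey}
|\wt\chi(\xi)|\leq Ce^{-\delta\sqrt{|\xi|}}.
\end{equation}
For $b\in\calB$ we put
$$
\lambda_b(f)=\int_J f(r)\chi(r)e^{-2\pi i3^Lbr}\dm r.
$$

\begin{lemma}\label{lem:lambda}
For $b\in\calB$ the following hold:
\begin{enumerate}[label=(\alph*), itemsep=5pt]
\item\label{lem:lambda:off}
$|\lambda_b(e^{i\pi ar^2}\sigma(\xi r))|\leq C_K(1+|\xi-3^Lb|)^{-K}$ for
$-3\leq a\leq3$, $\xi\geq1$ and every $K$;
\item\label{lem:lambda:on}
$|\lambda_b(\cos(3\pi r^2)\sigma(3^Lbr))|\geq\delta R^{-\nu}$;
\item\label{lem:lambda:gauss}
$|\lambda_b(g_\tau)|\leq C|\tau|^{-1/2}
\bigl(e^{-\delta\sqrt R}+e^{-\pi(0.99R)^2\Im(-1/\tau)}\bigr)$ for $\tau\in\C_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{lem:lambda:off}, insert \eqref{eq:sigma} and integrate by parts. The
same substitution shows that the quantity inside the modulus in
\ref{lem:lambda:on} is
$$
(-i)^\nu(3^Lb)^{-\nu}\Bigl(\int_J\chi(r)r^{-\nu}\cos(3\pi r^2)\dm r+O(1/R)\Bigr),
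$$
and the integral is non-zero by the choice of $\chi$. For
\ref{lem:lambda:gauss}, Fourier inversion in one variable gives
$$
\lambda_b(g_\tau)=(\tau/i)^{-1/2}\int_\R e^{-i\pi\xi^2/\tau}\,
\wt\chi(3^Lb-\xi)\dm\xi.
$$
We split this integral at $|\xi|=0.99R$ and use \eqref{eq:gevrey} together with
$3^Lb\geq R$.
\end{proof}

\section{Generating functions}\label{sec:generating}

This section is devoted to the following statement.

\begin{proposition}\label{prop:distant}
Let $\lambda=\sum_{b\in\calB}\gamma_b\lambda_b$, where $|\gamma_b|\leq1$.
Suppose that
\begin{equation}\label{eq:expansion}
\lambda(f)=\sum_{n>B}\sum_{m}\alpha_{n,m}\,\partial^mf(r_n),
\qquad f\in\calS_-,
\end{equation}
with $|\alpha_{n,m}|\leq Cn^C$. Then $\alpha_{n,m}=O(R^{-\infty})$, uniformly
over all $n$ such that $r_n\leq0.95R$.
\end{proposition}

We keep these hypotheses for the rest of the section, and prove two lemmas
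first.

\subsection{The functional equations}

For $\tau\in\C_+$ and $y>0$ we define
$$
A(\tau)=\sum_{n>B}(\alpha_{n,0}+\alpha_{n,1}\tau+\alpha_{n,2}\tau^2)e^{3\pi in\tau},
\qquad
\mu(y)=\sup_{\Im\tau\geq y}\frac{|A(\tau)|}{(1+|\tau|)^2}.
$$
The function $A$ is holomorphic. For fixed $\tau$, the value $A(\tau+2j/3)$ is
a polynomial of degree at most $2$ in $j\in\Z$. In particular,
\begin{equation}\label{eq:difference}
A(\tau+1)-A(\tau-1)=3A(\tau+\tfrac13)-3A(\tau-\tfrac13).
\end{equation}
Set
$$
y_0=B^{1/4}R^{-2},\qquad
\eps=e^{-0.95\pi R^2y_0}=e^{-0.95\pi B^{1/4}}.
$$
Note that any quantity of the form $R^Ce^{-\delta\sqrt B}$ is less than $\eps$
once $L$ is large.

\begin{lemma}\label{lem:A}
The following hold:
\begin{enumerate}[label=(\alph*), itemsep=5pt]
\item\label{lem:A:apriori}
$\mu(y)\leq R^Ce^{-By}$ for $R^{-2}\leq y\leq1$;
\item\label{lem:A:inversion}
if $\Im\tau$ and $\Im(-1/\tau)$ are both at least $0.97y_0$, then
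$$
|A(\tau)-(\tau/i)^{-d/2}A(-1/\tau)|\leq R^C\eps;
$$
\item\label{lem:A:inside}
if $y\geq y_0$, $\Im\tau\geq0.97y$ and $\Im(-1/\tau)\geq1.05y$, then
$$
|A(\tau)|\leq R^C(\mu(1.05y)+\eps).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $n>B$ we have $e^{-3\pi ny}\leq e^{-By}e^{-ny}$, and summing over $n$ gives
\ref{lem:A:apriori}. Applying \eqref{eq:expansion} to
$g_\tau-\wh g_\tau\in\calS_-$, we find that
$$
A(\tau)-(\tau/i)^{-d/2}A(-1/\tau)
=\lambda(g_\tau)-(\tau/i)^{-d/2}\lambda(g_{-1/\tau}).
$$
The hypothesis of \ref{lem:A:inversion} implies $R^{-2}\leq|\tau|\leq R^2$.
Since $0.99^2\cdot0.97>0.95$, part \ref{lem:A:inversion} follows from Lemma
\ref{lem:lambda}\ref{lem:lambda:gauss} and \eqref{eq:count}. Part
\ref{lem:A:inside} follows from \ref{lem:A:inversion}, the same bounds on
$|\tau|$, and the definition of $\mu$.
\end{proof}

\subsection{Local behaviour near the neutral fixed point}

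Near $\pm1$ the map $\tau\mapsto-1/\tau$ barely changes imaginary parts, so
Lemma \ref{lem:A}\ref{lem:A:inside} is not enough there. Instead we sum along
the neutral orbit.

\begin{lemma}\label{lem:neutral}
Let $y\geq y_0$. If $|\tau-1|\leq1/20$ and $\Im\tau\geq y$, then
$$
|A(\tau)|\leq R^C(\mu(1.05y)+\eps).
$$
\end{lemma}

\begin{proof}
Write $\Delta=\mu(1.05y)+\eps$. For $w\in\C_+$ we set
$$
\Phi(w)=(w/i)^{-d/2}A(1-1/w),
\qquad
\hgt(w)=\Im(1-1/w)=\frac{\Im w}{|w|^2}.
$$
Let $\omega=e^{-i\pi d/4}$. We claim that if $|w|\geq9$, and $\hgt(w)$ and
$\hgt(w+1)$ are both at least $0.97y$, then
\begin{equation}\label{eq:cohomological}
|\Phi(w)-\omega\Phi(w+1)|\leq R^C\Delta.
\end{equation}
Indeed, the points $\pm\frac13-1/w$ have modulus at most $4/9$, so Lemma
\ref{lem:A}\ref{lem:A:inside} applies to them. Putting $\zeta=-1-1/w$, we get
from \eqref{eq:difference} that
$$
|A(1-1/w)-A(\zeta)|\leq R^C\Delta.
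$$
Next, $-1/\zeta=1-1/(w+1)$, so Lemma \ref{lem:A}\ref{lem:A:inversion} applies
at $\zeta$. Finally,
$$
(w/i)^{-d/2}(\zeta/i)^{-d/2}=\omega\,((w+1)/i)^{-d/2},
$$
because $(w/i)(\zeta/i)=w+1$ and the constant can be read off as
$w\to i\infty$. These three facts give \eqref{eq:cohomological}.

Now write $\tau=1-1/u$, so that $\hgt(u)\geq y$ and $20\leq|u|\leq R^2$. It
suffices to show that $|\Phi(u)|\leq R^C\Delta$. Move $u$ towards the imaginary
axis in horizontal steps of length $1$, and stop at the first point $u_*$ for
which $|u_*|<10$ or $|\Re u_*|\leq1/2$. Each step increases $\hgt$, and every
point visited has modulus at least $9$. Thus \eqref{eq:cohomological} applies
to each step. There are at most $R^2+1$ steps and $|\omega|=1$, so
$$
|\Phi(u)|\leq|\Phi(u_*)|+R^C\Delta.
$$
Let $h=\Im u_*$. We estimate $\Phi(u_*)$ in three cases, using the fact that
$|\Phi(w)|\leq C\mu(\hgt(w))$ for $|w|\geq9$.

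\textbf{Case 1:} $|u_*|<10$. Then $\hgt(u_*)\geq4\hgt(u)\geq4y$, and so
$|\Phi(u_*)|\leq C\Delta$.

\textbf{Case 2:} $|u_*|\geq10$ and $h\leq\sqrt B$. Since $|\Re u_*|\leq1/2$, we
have $\hgt(u_*)\geq1/(2\sqrt B)$. Lemma \ref{lem:A}\ref{lem:A:apriori} then
gives $|\Phi(u_*)|\leq\eps$.

\textbf{Case 3:} $h>\sqrt B$. Again $|\Re u_*|\leq1/2$. As $d$ is odd, we can
write $\omega=e^{2\pi i\kappa}$ with $0<\kappa<1$. The function
$$
E(z)=\frac{e^{2\pi i\kappa z}}{e^{2\pi iz}-1}
$$
satisfies $E(z+1)=\omega E(z)$ and has residue $1/(2\pi i)$ at $0$. Let
$\Gamma$ be the boundary of the rectangle $|\Re z|\leq1/2$, $|\Im z|\leq h/100$.
Then $|E(z)|\leq Ce^{-\delta|\Im z|}$ on $\Gamma$, and
$$
\Phi(u_*)=\int_\Gamma\Phi(u_*+z)E(z)\dm z.
$$
For $z\in\Gamma$ we have
$$
\hgt(u_*+z)\geq\frac{1}{1.01h+1}\geq\frac{0.97}{h}\geq0.97\hgt(u_*)\geq0.97y.
$$
The two vertical sides combine into an integral of
$\bigl(\omega\Phi(u_*+z+1)-\Phi(u_*+z)\bigr)E(z)$ over the left side. By
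\eqref{eq:cohomological}, this is at most $R^C\Delta$ in modulus. By Lemma
\ref{lem:A}\ref{lem:A:apriori}, the horizontal sides contribute at most
$R^Ce^{-\delta h}\leq\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:distant}]
We first show that
\begin{equation}\label{eq:recursion}
\mu(y)\leq R^C(\mu(1.05y)+\eps),
\qquad y_0\leq y\leq B^{-1/2}.
\end{equation}
Only points with $y\leq\Im\tau<1.05y$ need to be considered. Three consecutive
points of $\tau+\frac23\Z$ lie in the strip $|\Re\tau|\leq1$. By Lagrange
interpolation, $|A(\tau)|$ is at most $C(1+|\tau|)^2$ times the largest value
of $|A|$ at these three points. So it is enough to bound $|A(\tau)|$ by the
right hand side of \eqref{eq:recursion} when $|\Re\tau|\leq1$.

If $\tau$ is further than $1/20$ from both $1$ and $-1$, then $|\tau|\leq0.96$
because $\Im\tau$ is small, and Lemma \ref{lem:A}\ref{lem:A:inside} applies.
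If $|\tau-1|\leq1/20$, we use Lemma \ref{lem:neutral}. If $|\tau+1|\leq1/20$,
then \eqref{eq:difference} expresses $A(\tau)$ through $A(\tau+2)$,
$A(\tau+\frac43)$ and $A(\tau+\frac23)$. The first of these is covered by Lemma
\ref{lem:neutral} and the other two by Lemma \ref{lem:A}\ref{lem:A:inside}.
This proves \eqref{eq:recursion}.

Starting from $y_0$, we pass $B^{-1/2}$ after at most $C\log R$ applications of
\eqref{eq:recursion}. Since $\mu(B^{-1/2})\leq\eps$ by Lemma
\ref{lem:A}\ref{lem:A:apriori}, we obtain
$$
\mu(y_0)\leq e^{C\log^2R}\eps.
$$
Write $A(\tau)=\sum_m\tau^mA_m(\tau)$, where
$A_m(\tau)=\sum_n\alpha_{n,m}e^{3\pi in\tau}$ has period $2/3$. Take
$\Im\tau=y_0$ and $0\leq\Re\tau\leq2/3$. Solving the Vandermonde system given
by the values of $A$ at $\tau$, $\tau+\frac23$ and $\tau+\frac43$, we get
$|A_m(\tau)|\leq C\mu(y_0)$. Hence
$|\alpha_{n,m}|\leq C\mu(y_0)e^{\pi r_n^2y_0}$. For $r_n\leq0.95R$ this yields
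$$
|\alpha_{n,m}|\leq\exp\bigl(C\log^2R-(0.95-0.95^2)\pi B^{1/4}\bigr),
$$
which is $O(R^{-\infty})$ because $B^{1/4}=R^{1/12}$.
\end{proof}

\section{The transfer matrices $M_j$}\label{sec:transfer}

We now construct the test functions.

\begin{proposition}\label{prop:test}
For each $b\in\calB$ there is a function $F_b\in\calS_-$ such that:
\begin{enumerate}[label=(\alph*), itemsep=5pt]
\item\label{prop:test:near}
$|\partial^mF_b(r_n)|\leq R^C$ for all $n\geq1$;
\item\label{prop:test:far}
$|\partial^mF_b(r_n)|\leq C_Kr_n^{-K}$ for $r_n\geq0.95R$ and every $K$;
\item\label{prop:test:on}
$|\lambda_b(F_b)|\geq R^{-C}$;
\item\label{prop:test:off}
$\lambda_{b'}(F_b)=O(R^{-\infty})$ for $b'\in\calB\setminus\{b\}$.
\end{enumerate}
\end{proposition}

\subsection{Reduction to a recurrence}

For $j\geq0$ we define the following functions of $t\geq0$:
\begin{gather*}
\phi_j=\pi\Bigl(\frac d4-9^jt^2\Bigr),\qquad
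\psi_j=\pi\Bigl(\frac d4-3\cdot9^jt^2\Bigr),\\
s_j=\sin\frac{\phi_j}2,\qquad c_j=\cos\frac{\phi_j}2,\qquad
M_j=\rho(\psi_j)\begin{pmatrix}-9s_j&0\\30c_j&9s_j\end{pmatrix}.
\end{gather*}
The matrix $s_j^{-1}M_j$ describes one passage along the second route of
\S\ref{subsec:idea} and its mirror image. Division by $s_j$ is the Fourier
counterpart of summation along the neutral orbit. For $0\leq j\leq L$ put
$$
v_j=\begin{pmatrix}p_j\\q_j\end{pmatrix}
=M_{j-1}\cdots M_0\begin{pmatrix}1\\0\end{pmatrix},
\qquad
\Pi_j=s_js_{j+1}\cdots s_{L-1},
$$
so that $v_0=(1,0)^T$ and $\Pi_L=1$. Given $G\in C_c^\infty(0,\infty)$, viewed
as a radial function on $\R^d$, we define
\begin{align*}
T_j&=W^3_{3^j}[\Pi_jG\,v_j],&&0\leq j\leq L,\\
U_j&=W^1_{3^j}[10\,\Pi_{j+1}G\,p_j\,(-s_j,c_j)^T],&&0\leq j<L,
\end{align*}
and
\begin{equation}\label{eq:F}
F=\sum_{j=0}^{L-1}U_j+\sum_{j=1}^L(T_j-\wh T_j).
\end{equation}

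\begin{lemma}\label{lem:telescope}
The function $F$ belongs to $\calS_-$, and
$$
\partial^mF(r_n)=\partial^mT_L(r_n)-\partial^mT_0(r_n),\qquad n\geq1.
$$
\end{lemma}

\begin{proof}
The vector $(-s_j,c_j)^T$ is an eigenvector of $\rho(\phi_j)$ with eigenvalue
$-1$. So $\wh U_j=-U_j$ by Lemma \ref{lem:chirp}, and hence $\wh F=-F$. Since
$\rho(\psi_j)^2$ is the identity, the same lemma gives
\begin{equation}\label{eq:That}
\wh T_{j+1}=W^{1/3}_{3^j}\bigl[\Pi_{j+1}G\,(-9s_jp_j,\;30c_jp_j+9s_jq_j)^T\bigr].
\end{equation}
Fix $j<L$. Put $\theta=\pi r^2/3$, and for a function $X$ of $t$ write
$\langle X\rangle=3^{jd/2}\,\wh{X\Pi_{j+1}G}(3^jr)$. Using
$\Pi_j=s_j\Pi_{j+1}$ and collecting terms, we obtain
\begin{align*}
T_j+U_j-\wh T_{j+1}
={}&\langle s_jp_j\rangle(\cos9\theta-10\cos3\theta+9\cos\theta)\\
&+\langle s_jq_j\rangle(\sin9\theta-9\sin\theta)\\
&+10\langle c_jp_j\rangle(\sin3\theta-3\sin\theta).
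\end{align*}
Each of these three trigonometric polynomials is $O(\theta^3)$ at $0$ and
changes sign under $\theta\mapsto\theta+\pi$. The node $r_n$ corresponds to
$\theta=\pi n$, so $T_j+U_j-\wh T_{j+1}$ has a zero of order at least $3$ at
every node. The sum of these functions over $0\leq j<L$ is $F+T_0-T_L$.
\end{proof}

\subsection{Resonance}

The next lemma is the source of the instability.

\begin{lemma}\label{lem:resonance}
If $b$ is resonant, then $s_j(b)=0$ for every $j\geq0$, and
$v_L(b)=\pm(30^L,0)^T$.
\end{lemma}

\begin{proof}
Since $8$ divides $9^j-1$, we have $9^jb^2\in d/4+2\Z$. Therefore
$\phi_j(b)\in2\pi\Z$ and $\psi_j(b)\in-\pi d/2+2\pi\Z$. It follows that
$s_j(b)=0$ and $c_j(b)=\pm1$. As $d$ is odd, we also have $\cos\psi_j(b)=0$,
and so
$$
M_j(b)=\pm\begin{pmatrix}0&1\\1&0\end{pmatrix}
\begin{pmatrix}0&0\\30&0\end{pmatrix}
=\pm\begin{pmatrix}30&0\\0&0\end{pmatrix}.
$$
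Multiplying these matrices gives the value of $v_L(b)$.
\end{proof}

\begin{remark}
Thus at a resonant point the multiplier $\Pi_0$ in $T_0$ has a zero of order
$L$, while the multiplier $v_L$ in $T_L$ does not vanish. When $d$ is even,
$\rho(\psi_j(b))$ is diagonal and $M_{j+1}(b)M_j(b)=0$. This is why our argument
is confined to odd dimensions.
\end{remark}

\subsection{Estimates for $T_0$ and $T_L$}

Fix $\eta\in C_c^\infty(-1,1)$ with $\eta(0)=1$. Given $b\in\calB$ and
$z\in\R$, we apply the construction above to
$$
G(t)=\eta(3^L(t-b))\,e^{-2\pi iz3^L(t-b)}.
$$
The parameter $z$ controls the position of $T_L$ and will be chosen later. Let
$r_*=\min(1,\min J)$.

\begin{lemma}\label{lem:ends}
The following hold for $r\geq r_*$ and every $K$:
\begin{enumerate}[label=(\alph*), itemsep=5pt]
\item\label{lem:ends:top}
if $|z|\leq R$, then $|\partial^mT_0(r)|\leq C_KR^{-K}r^{-K}$;
\item\label{lem:ends:crude}
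$|\partial^mT_L(r)|\leq R^C$;
\item\label{lem:ends:local}
if $\bigl|r-|z|\bigr|\geq0.47R$, then
$|\partial^mT_L(r)|\leq C_K\bigl|r-|z|\bigr|^{-K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{lem:ends:top}
On $\supp G$ we have $|t-b|\leq B^{-2}$, and hence $|t^2-b^2|\leq3/B$. By Lemma
\ref{lem:resonance},
$$
|s_j(t)|\leq\min(1,\,5\cdot9^j/B),\qquad t\in\supp G.
$$
On the same set, the derivatives of order $\mathsf a$ of $G$ and of
$s_0,\dots,s_{L-1}$ are at most $C_{\mathsf a}R^{2\mathsf a}$. Differentiating
$\Pi_0G=s_0\cdots s_{L-1}G$ a total of $\mathsf a$ times produces
$(L+1)^{\mathsf a}$ terms. In each of them, at least $K$ of the first
$K+\mathsf a$ factors $s_j$ have not been differentiated. So for fixed
$\mathsf a$ and $K$, and $L\geq K+\mathsf a$,
$$
|(\Pi_0G)^{(\mathsf a)}|\leq C_{\mathsf a,K}(L+1)^{\mathsf a}R^{2\mathsf a}B^{-K}.
$$
Since $K$ is arbitrary and $\supp G\subseteq[B/2,2B]$, every Schwartz seminorm
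of $\Pi_0G$ is $O(R^{-\infty})$. The same is then true of
$T_0=\cos(3\pi r^2)\wh{\Pi_0G}$, which proves \ref{lem:ends:top}.

\ref{lem:ends:crude} and \ref{lem:ends:local}.
Put $\beta=3^Lb$. By \eqref{eq:polar},
\begin{equation}\label{eq:TL}
\begin{split}
T_L(r)=B^{-d}\int_{-1}^1&\bigl(p_L(t)\cos(3\pi r^2)+q_L(t)\sin(3\pi r^2)\bigr)\\
&\times\sigma(\xi r)\,\xi^{d-1}\eta(w)e^{-2\pi izw}\dm w,
\end{split}
\end{equation}
where $\xi=\beta+w$ and $t=3^{-L}\xi$. The entries of $M_j$ are linear
combinations, with bounded coefficients, of the four functions
$\exp(i\pi(\pm3\pm\frac12)9^jt^2)$. Moreover,
$\frac72\sum_{j<L}9^j<\frac7{16}9^L$. Therefore $p_L(t)$ and $q_L(t)$ are finite
linear combinations of functions
$$
e^{i\pi\vartheta\xi^2}
=e^{i\pi\vartheta\beta^2}e^{2\pi i\vartheta\beta w}e^{i\pi\vartheta w^2},
\qquad|\vartheta|\leq\tfrac7{16},
$$
and the moduli of the coefficients sum to at most $C^L\leq R^C$.

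Insert this expansion and \eqref{eq:sigma} into \eqref{eq:TL}, and apply
$\partial^m$. Note that $\partial e^{\pm3\pi ir^2}=\pm3e^{\pm3\pi ir^2}$, so no
positive powers of $r$ arise. We obtain a linear combination, again with
coefficients of total modulus at most $R^C$, of integrals
$$
\int_{-1}^1\Xi(w)e^{2\pi i(\vartheta\beta\pm r-z)w}\dm w.
$$
Here $\Xi\in C_c^\infty(-1,1)$, and its derivatives of order $K$ are at most
$C_KR^{d+1}$, uniformly for $r\geq r_*$. This proves \ref{lem:ends:crude}.
Finally, $|\vartheta\beta|\leq\frac7{16}\cdot1.05R<0.46R$. Under the hypothesis
of \ref{lem:ends:local} we thus have
$$
|\vartheta\beta\pm r-z|\geq\tfrac1{47}\bigl|r-|z|\bigr|\geq0.01R.
$$
Repeated integration by parts absorbs the fixed power of $R$ and gives
\ref{lem:ends:local}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test}]
Fix $b\in\calB$. By \eqref{eq:TL}, the number $\lambda_b(T_L)$, as a function
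of $z$, is the Fourier transform of a smooth function of $w$ supported in
$(-1,1)$. Its integral over $z$ is the value of that function at $w=0$. So
Lemma \ref{lem:resonance} and Lemma \ref{lem:lambda}\ref{lem:lambda:on} give
$$
\Bigl|\int_\R\lambda_b(T_L)\dm z\Bigr|
=30^LB^{-d}(3^Lb)^{d-1}\bigl|\lambda_b(\cos(3\pi r^2)\sigma(3^Lbr))\bigr|
\geq R^{-C}.
$$
Since $J$ is bounded, Lemma \ref{lem:ends}\ref{lem:ends:local} shows that the
range $|z|>0.48R$ contributes $O(R^{-\infty})$ to this integral. We can
therefore choose $z$ so that
\begin{equation}\label{eq:choice}
|z|\leq0.48R\qquad\text{and}\qquad|\lambda_b(T_L)|\geq R^{-C}.
\end{equation}
Let $F_b$ be the function \eqref{eq:F} for this $z$.

If $r\geq0.95R$, then $r-|z|\geq\max(0.47R,\,0.49r)$. Hence
\ref{prop:test:near} and \ref{prop:test:far} follow from Lemmas
\ref{lem:telescope} and \ref{lem:ends}.

By \eqref{eq:That}, $F_b$ is a sum of $3L$ functions $W^a_{3^j}[H]$, where
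$a\in\{\frac13,1,3\}$, $|H|\leq R^C$ and $\supp H\subseteq\supp G$. The only
one with $j=L$ is $T_L$. By \eqref{eq:polar}, each of them is a superposition,
of total mass at most $R^C$, of functions $e^{\pm i\pi ar^2}\sigma(\xi r)$ with
$|\xi-3^jb|\leq1$. Let $b'\in\calB$. Unless $j=L$ and $b'=b$, every such $\xi$
satisfies $|\xi-3^Lb'|\geq B/2-1$. So by Lemma
\ref{lem:lambda}\ref{lem:lambda:off} we have
$\lambda_{b'}(F_b)=O(R^{-\infty})$ for $b'\neq b$, and
$\lambda_b(F_b)=\lambda_b(T_L)+O(R^{-\infty})$. Together with
\eqref{eq:choice}, this proves \ref{prop:test:on} and \ref{prop:test:off}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:unstable}}\label{sec:proof}

\subsection{Absence of stable reconstruction}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
Suppose that \eqref{eq:stable} holds. We have $f'=2\pi ir\,\partial f$ and
$f''=2\pi i\,\partial f+(2\pi ir)^2\partial^2f$. Hence, for $b\in\calB$ and
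$f\in\calS_-$,
$$
|\lambda_b(f)|\leq C\sup_J|f|
\leq C\Bigl(\sup_{n,m}n^{N+1}|\partial^mf(r_n)|+\sum_p|\ell_p(f)|\Bigr).
$$
The sequences $n^{N+1}\partial^mf(r_n)$ tend to zero, and the dual of the space
of null sequences is the space of summable sequences. So the Hahn--Banach
theorem provides numbers $\alpha^b_{n,m}$ and $e_p^b$ such that
$|\alpha_{n,m}^b|\leq Cn^{N+1}$ and
$$
\lambda_b(f)=\sum_{n\geq1}\sum_m\alpha^b_{n,m}\partial^mf(r_n)
+\sum_pe_p^b\ell_p(f),
\qquad f\in\calS_-.
$$

Consider the following linear equations in the unknowns
$(\gamma_b)_{b\in\calB}$:
$$
\sum_b\gamma_b\alpha_{n,m}^b=0\quad(n\leq B),
\qquad
\sum_b\gamma_be_p^b=0\quad(1\leq p\leq P).
$$
There are at most $3B+P$ of them, which by \eqref{eq:count} is less than
$\#\calB$. So there is a solution with $\max_b|\gamma_b|=1$. The functional
$\lambda=\sum_b\gamma_b\lambda_b$ then has an expansion \eqref{eq:expansion} in
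which
$$
|\alpha_{n,m}|\leq CB^2n^{N+1}\leq Cn^{N+3},\qquad n>B.
$$

Choose $b$ with $|\gamma_b|=1$. Parts \ref{prop:test:on} and
\ref{prop:test:off} of Proposition \ref{prop:test} give
\begin{equation}\label{eq:lower}
|\lambda(F_b)|\geq R^{-C}.
\end{equation}
Now evaluate $\lambda(F_b)$ by means of \eqref{eq:expansion}. The terms with
$r_n\leq0.95R$ contribute $O(R^{-\infty})$, by Proposition \ref{prop:distant}
and Proposition \ref{prop:test}\ref{prop:test:near}. The other terms also
contribute $O(R^{-\infty})$, by the polynomial bound on $\alpha_{n,m}$ and
Proposition \ref{prop:test}\ref{prop:test:far}. For large $L$ this contradicts
\eqref{eq:lower}.
\end{proof}

\subsection{Absence of pointwise formulas}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For integers $N\geq1$, let
$$
X_N=\{x>0:\;|f(x)|\leq N\norm{f}_N\text{ for all }f\in\calS\}.
$$
Each $X_N$ is closed in $(0,\infty)$, and by Theorem \ref{thm:unstable} it has
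empty interior. It therefore suffices to show that if \eqref{eq:formula} holds
at $x$ with $k=3$, then $x$ belongs to some $X_N$.

The first series in \eqref{eq:formula} converges for every $f$, so the
continuous functionals
$$
f\mapsto\sum_ma_{n,m}(x)f^{(m)}(r_n),\qquad n\geq1,
$$
are pointwise bounded on $\calS$. By the uniform boundedness principle, they
are all dominated by one continuous seminorm. Take
$\eta_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and apply the $n$th
functional to $(r-r_n)^m\eta_0(r-r_n)$. The result is $m!\,a_{n,m}(x)$, while
the seminorm of this function grows at most polynomially in $n$. Hence
$a_{n,m}(x)$ grows at most polynomially in $n$. Exchanging $f$ and $\wh f$
gives the same conclusion for $\wt a_{n,m}(x)$. It now follows from
\eqref{eq:formula} that $x\in X_N$ for all sufficiently large $N$.
\end{proof}

\end{document}
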